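\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cQ{{\mathcal Q}}
\let\wh=\widehat
\let\ep=\varepsilon

\begin{document}

\title[Quotients of orbifold cotangent bundles]{A direct proof of the
Campana--P\u aun theorem\\ on orbifold cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a smooth projective log-canonical pair with $K_X+\Delta$
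pseudo-effective. Campana and P\u aun proved that all quotients of the tensor
powers of its orbifold cotangent bundle have non-negative degree on movable
classes. We give a short proof which uses no foliations, no slope stability and
no positivity of direct images. It combines Bochner's formula for smooth
K\"ahler metrics with a criterion for pseudo-effectivity, obtained by
differentiating and counting sections. The same criterion reduces their theorem
on foliations with positive slopes to the classical polarized case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the passage from \emph{ample} to \emph{movable}
classes in the positivity theory of cotangent bundles. We show that it can be
made once and for all at the level of line bundles. All manifolds are complex,
connected and projective, and $n=\dim X$. A curve class is \emph{movable} if it
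has non-negative degree on every effective divisor.

Let $(X,\Delta)$ be a smooth log-canonical pair. Thus $\Delta=\sum c_jD_j$ has
snc support and rational coefficients $0<c_j\le1$. Let $p:X_\Delta\to X$ be a
Kawamata cover adapted to $\Delta$, and let $p^\star\Omega^1(X,\Delta)$ be the
orbifold cotangent bundle (cf.\ \S\ref{tensors}). Our goal is the main theorem
of \cite{CP19}, which is Theorem 1.3 there.

\begin{theorem}[Campana--P\u aun]\label{main}
Assume that $K_X+\Delta$ is pseudo-effective. Then
$$c_1(\cQ)\cdot p^\star\alpha\ge0$$
for every $m\ge1$, every coherent quotient $\cQ$ of
$\otimes^mp^\star\Omega^1(X,\Delta)$, and every movable class $\alpha$ on $X$.
\end{theorem}

\noindent For $\alpha=H^{n-1}$ with $H$ ample, this is the generic
semi-positivity theorem of Miyaoka \cite{Mi}, extended to pairs in \cite{CP15}.
The proof of the general case in \cite{CP19} has four ingredients: slope
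stability for movable classes, including the tensor product theorem; an orbifold
Lie bracket; an algebraicity criterion for foliations; and the
pseudo-effectivity of relative log-canonical bundles, which comes from the
positivity of direct images. The later treatments known to us, including the
K\"ahler versions \cite{Ou}, \cite{CaP}, also pass through the last two.
Schnell's shortcut to the application to moduli \cite{Sch} retains the
algebraicity criterion.

None of the four is used below. Our basic tool is the following statement, in
which a \emph{modification} is a birational morphism between manifolds.

\begin{theorem}\label{crit}
Let $L$ be a line bundle on $X$. Assume that there is a constant $c\ge0$ such
that
\begin{equation}\label{hyp}
(\pi^\star L+cK_{Y/X})\cdot H^{n-1}\ge0
\end{equation}
for every modification $\pi:Y\to X$ and every ample line bundle $H$ on $Y$. Then
$L$ is pseudo-effective.
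\end{theorem}

\noindent For $c=0$ this is the duality theorem of \cite{BDPP}. The general case
can also be deduced from \cite{BDPP} and the existence of special Fujita
approximations, conjectured by Li \cite{Li} and recently proved by Trusiani
\cite{Tr}. We use neither result. Our Lemma \ref{diff} is a variant of
Trusiani's bound for discrepancies \cite[Prop.~3.1]{Tr}, which also comes from
Jacobians. A summation over the linear systems $|mL+kG|$, with $G$ ample, then
takes the place of Fujita approximation, multiplier ideals and the orthogonality
theorems.

Here is how Theorem \ref{main} follows when $\Delta=0$. A torsion-free quotient
$\cQ\ne0$ gives a non-zero section of $\otimes^NT_X\otimes L$ for some $N$, with
$L=\det\cQ$. On a modification $Y$, this tensor acquires poles bounded by
$NK_{Y/X}$. Since $K_Y$ is still pseudo-effective, Bochner's formula for
suitable K\"ahler metrics in $c_1(H)$ yields \eqref{hyp} with $c=N$. Theorem
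\ref{crit} says exactly that the poles do no harm. We have not found this way of
reaching Theorem \ref{main} in the literature.

The analytic step, Theorem \ref{pol}, is a form of the polarized theorem of
\cite{CP15}. The approach by Monge--Amp\`ere equations and Bochner's formula
goes back to Enoki \cite{En}, and for pairs to Campana and P\u aun
\cite[Thm.~2.12]{CP15}, \cite{CP16}. We give a complete proof which requires no
theory of conic or degenerate equations. Altogether, the proof of Theorem
\ref{main} relies only on textbook results: resolution of singularities,
asymptotic Riemann--Roch, and the Aubin--Yau theorem with smooth data.

\smallskip

As a second application of Theorem \ref{crit} we recover
\cite[Thm.~1.1]{CP19}.

\begin{theorem}[Campana--P\u aun]\label{fol}
Let $\cF\subset T_X$ be a foliation and let $\alpha$ be a movable class. Assume
that $c_1(\cQ)\cdot\alpha>0$ for every non-zero torsion-free quotient $\cQ$ of
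$\cF$. Then $\cF$ is algebraic, and the closure of its general
leaf\footnote{This is what the proof in \cite{CP19} establishes. Special leaves
need not be rationally connected: a pencil of cubic surfaces may contain a cone
over a smooth plane cubic.} is rationally connected.
\end{theorem}

\noindent For this statement we do quote the earlier case $\alpha=H^{n-1}$, due
to Bogomolov--McQuillan \cite{BM}, as well as \cite{GHS}. It plays no part in
the proof of Theorem \ref{main}.

\medskip

\noindent\emph{Structure of the text.}

Section 2 establishes Theorem \ref{crit}.

Section 3, which is independent of it, treats orbifold tensors on a polarized
manifold.

Section 4 combines the two and proves Theorem \ref{main}.

Section 5 deals with foliations.

\section{A criterion for pseudo-effectivity}

Let $\pi:Y\to X$ be a modification and let $J=\det d\pi$, so that $K_{Y/X}$ is
the divisor of $J$. By Cramer's rule, the map
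\begin{equation}\label{cramer}
J\,(d\pi)^{-1}:\pi^\star T_X\to T_Y\otimes\cO(K_{Y/X})
\end{equation}
is holomorphic. In this section, line bundles on $X$ and their inverse images
are denoted by the same letter.

The inequality \eqref{hyp} extends to nef $H$ by continuity. By the projection
formula, it therefore holds on $Y$ as soon as it holds on some modification of
$Y$.

Theorem \ref{crit} is obvious for curves, so let $n\ge2$. We fix a very ample
line bundle $G$ such that $L+G$ is very ample, $T_X\otimes G$ is globally
generated, and $H^1(X,G)=0$.

\subsection{Two estimates for linear systems}

Let $B$ be a line bundle on $X$ with $h^0(B)>0$, and put
$\beta:=B\cdot G^{n-1}$. Let $\pi:Y\to X$ be a modification on which the base
ideals of $|B|$ and $|B+G|$ become $\cO(-F)$ and $\cO(-F')$ respectively. Then
$M:=B-F$ is generated by the sections coming from $H^0(X,B)$. The divisor
$R:=F-F'$ is effective, because $G$ has no base point.

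\begin{lemma}\label{diff}
We have
$$K_{Y/X}\cdot M^{n-1}\le n\,R\cdot M^{n-1},\qquad
F\cdot M^{n-1}\le n\beta\,R\cdot M^{n-1}.$$
\end{lemma}

\begin{lemma}\label{count}
We have
$$h^0(B)-h^0(B-G)\le\frac{G\cdot M^{n-1}}{(n-1)!}+(n-1)(\beta+1)^{n-2}.$$
\end{lemma}

\noindent The two lemmas are proved in \S\ref{sdiff} and \S\ref{scount}. We
first put them to use.

\subsection{Proof of Theorem \ref{crit}}

Suppose that $L$ is not pseudo-effective. Then neither is $L+\ep G$, for some
rational $0<\ep<1$. Let $m$ be a large integer such that $\ep m$ is an integer.
All constants below are independent of $m$ and $k$. Put
$$B_k:=mL+kG,\qquad h_k:=h^0(B_k)\qquad(\ep m\le k\le m).$$
Then $h_{\ep m}=0$ and $B_k\cdot G^{n-1}=O(m)$.

Choose one modification $Y$ resolving all the non-empty systems $|B_k|$. Write
$B_k=M_k+F_k$ and $R_k=F_k-F_{k+1}$ as above. Set
$$w_k:=M_k^n,\qquad g_k:=G\cdot M_k^{n-1}$$
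if $h_k>0$, and $w_k=g_k=0$ otherwise. For $k<m$, define
$$r_k:=w_{k+1}-w_k-ng_k.$$
If $h_k=0$, then $r_k=w_{k+1}\ge0$. If $h_k>0$, the nef classes $M_{k+1}$ and
$M_k+G$ differ by the effective divisor $R_k$, whence
\begin{equation}\label{rk}
r_k\ge M_{k+1}^n-(M_k+G)^n\ge R_k\cdot(M_k+G)^{n-1}\ge R_k\cdot M_k^{n-1}\ge0.
\end{equation}

The sum of the $r_k$ is small. Indeed, adding up the inequalities of Lemma
\ref{count} gives $n!\,h_m\le n\sum_{k\le m}g_k+O(m^{n-1})$. Since
$B_m=m(L+G)$ is very ample, we have $g_m=O(m^{n-1})$ and
\begin{equation}\label{wm}
w_m=m^n(L+G)^n=n!\,h_m+O(m^{n-1}).
\end{equation}
Therefore
\begin{equation}\label{sum}
\sum_{k<m}r_k=w_m-n\sum_{k<m}g_k=O(m^{n-1}).
\end{equation}

If $k<m$ and $h_k>0$, we apply \eqref{hyp} to $H=M_k$ and substitute
$mL=M_k+F_k-kG$. By Lemma \ref{diff} and \eqref{rk},
$$kg_k\le w_k+(F_k+mcK_{Y/X})\cdot M_k^{n-1}\le w_k+Cmr_k.$$
The inequality between the outer terms is trivial if $h_k=0$. As $k\ge\ep m$,
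we obtain in both cases
$$w_{k+1}=w_k+ng_k+r_k\le\Big(1+\frac n{\ep m}\Big)w_k
+\Big(1+\frac{nC}\ep\Big)r_k.$$
Iterating from $w_{\ep m}=0$, we find
$w_m\le e^{n/\ep}(1+nC/\ep)\sum r_k$. By \eqref{sum} this is $O(m^{n-1})$,
which contradicts \eqref{wm}.\qed

\subsection{Differentiating sections}\label{sdiff}

\begin{proof}[Proof of Lemma \ref{diff}]
We start with a standard observation: \emph{in local coordinates and frames, the
first derivatives of any $s\in H^0(B)$ belong to the base ideal of $|B+G|$.}
Let $\xi\in H^0(T_X\otimes G)$, and let $(u_{ij})$ be transition functions of
$B$, so that $s_i=u_{ij}s_j$. Since $H^1(G)=0$, the cocycle
$\xi(u_{ij})/u_{ij}$ equals $\ell_j-\ell_i$ for some local sections $\ell_i$ of
$G$. The expressions $\xi(s_i)+\ell_is_i$ then glue to a section of $B+G$. The
observation follows, because $s$ itself lies in that base ideal and the $\xi$
generate $T_X\otimes G$.

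It is enough to compare the coefficients of $K_{Y/X}$, $F$ and $R$ along each
prime divisor $E\subset Y$ with $E\cdot M^{n-1}>0$. Put
$$f:=\ord_EF,\qquad a:=1+\ord_EK_{Y/X}.$$
The map defined by $H^0(B)$ is generically finite on $E$. Hence there are
sections $s_1,\dots,s_n$ of $B$ such that $\ord_Es_1=f$, and such that
$s_2/s_1,\dots,s_n/s_1$ restrict to local coordinates on $E$ at a general point
$y$. We trivialize $B$ and choose coordinates $(x_j)$ near $\pi(y)$.

If $f=0$, these ratios are holomorphic near $\pi(y)$ on $X$. Then $E$ is not
exceptional, so $a=1$ and there is nothing to prove.

If $f>0$, there are coordinates near $y$ in which $E=(y_1=0)$, $s_1=y_1^f$, and
$s_i=y_1^fy_i$ for $i\ge2$. Thus
$$J\cdot\det(\partial s_i/\partial x_j)=\det(\partial s_i/\partial y_j)
=fy_1^{nf-1}.$$
So $\det(\partial s_i/\partial x_j)$ has order $nf-a$ along $E$, and one of the
entries has order at most $f-a/n$. By the observation,
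$\ord_EF'\le f-a/n$, that is,
$$a\le n\ord_ER.$$
This gives the first inequality.

By \eqref{cramer}, each $\partial/\partial x_j$ lowers $\ord_E$ by at most $a$.
The multiplicity of $s_1$ at $\pi(y)$ is at most the degree $\beta$ of its
divisor, so some derivative of $s_1$ of order at most $\beta$ is a unit. Hence
$f\le a\beta\le n\beta\ord_ER$, which gives the second inequality.
\end{proof}

\subsection{Counting sections}\label{scount}

We use Okounkov's method of leading exponents, cf.\ \cite{LM}, where it is
applied in a similar way to differentiate the volume function.

\begin{proof}[Proof of Lemma \ref{count}]
Put $d=n-1$. For general $Z\in|G|$, both $Z$ and $Z':=\pi^{-1}(Z)$ are smooth
and connected, and $Z'\to Z$ is birational. At a general point $z\in Z$, choose
coordinates centered at $z$ which are ratios of sections of $G$ with a common
denominator. Restrict the sections of $B$ to $Z$, and divide them by one which
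does not vanish at $z$. We get a space $W\ni1$ of germs at $z$, of dimension
$h^0(B)-h^0(B-G)$.

For a non-zero germ $w$, let $\nu(w)\in\mathbb N^d$ be the smallest exponent in
its Taylor series, where exponents are ordered first by total degree and then
lexicographically. Then $\nu(ww')=\nu(w)+\nu(w')$, and the set
$S:=\nu(W\setminus0)$ has $\dim W$ elements. Multiplicities are bounded by
degrees, so $S\subset[0,\beta]^d$. Let $\Pi$ be the convex hull of $S$. Adding
to $\Pi$ the $d$ edges of the unit cube one at a time, we see that
$$\dim W=\#S\le\vol\big(\Pi+[0,1]^d\big)\le\vol(\Pi)+d(\beta+1)^{d-1}.$$

It remains to bound $\vol(\Pi)$. Let $q$ be the sum of the total degrees of the
elements of $S$, and let $t$ be a positive integer. A lattice point $u\in t\Pi$
can be written $\sum_{s\in S}\lambda_ss$ with $\lambda_s\ge0$ and
$\sum\lambda_s=t$. The difference $u-\sum\lfloor\lambda_s\rfloor s$ lies in
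$\mathbb N^d$ and has total degree at most $q$. So $u$ is the value of $\nu$ on
a product of $t$ elements of $W$ and a monomial of degree at most $q$. Such
products define sections of $tM+qG$ on $Z'$, and those attached to distinct $u$
are linearly independent. Since $M$ is nef, asymptotic Riemann--Roch
\cite[Cor.~1.4.41]{La} gives
$$\#(t\Pi\cap\mathbb Z^d)\le h^0(Z',tM+qG)
=\frac{G\cdot M^d}{d!}\,t^d+O(t^{d-1}).$$
Letting $t\to\infty$, we get $\vol(\Pi)\le G\cdot M^d/d!$.
\end{proof}

\section{Orbifold tensors on a polarized manifold}

\subsection{Orbifold tensors}\label{tensors}

Near any point of $X$ there are \emph{adapted} coordinates, in which
$\Delta=\sum_{i=1}^nc_i\,(z_i=0)$; here we renumber the components and allow
$c_i=0$. We write $\partial_i=\partial/\partial z_i$.

The cover $p:X_\Delta\to X$ is finite and Galois, with $X_\Delta$ smooth, and
the functions $p^\star z_i^{c_i}$ have holomorphic local branches. The dual
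$p^\star T(X,\Delta)$ of the orbifold cotangent bundle is the Galois-invariant
subsheaf of $p^\star T_X$ with local frame $(p^\star(z_i^{c_i}\partial_i))_i$,
cf.\ \cite[\S5]{CP19}. It is convenient to have a counterpart of this notion on
$X$ itself.

\begin{defn}
Let $L$ be a line bundle on $X$. A holomorphic section $\sigma$ of
$\otimes^NT_X\otimes L$ is a \emph{$\Delta$-tensor} if, in adapted coordinates,
its coefficients satisfy
\begin{equation}\label{orb}
\sigma^{i_1\dots i_N}
=O\big(|z_{i_1}|^{c_{i_1}}\cdots|z_{i_N}|^{c_{i_N}}\big).
\end{equation}
\end{defn}

\noindent Equivalently, $\sigma$ is locally bounded for the metric
$$\omega_\Delta:=\sum|z_i|^{-2c_i}\sqrt{-1}\,dz_i\wedge d\bar z_i,$$
whose quasi-isometry class does not depend on the adapted coordinates. As
\eqref{orb} only prescribes orders of vanishing along the $D_j$, it can be
checked at their general points.

The rest of this section proves the following result.

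\begin{theorem}\label{pol}
Assume that $K_X+\Delta$ is pseudo-effective, and that
$\otimes^NT_X\otimes L$ has a non-zero $\Delta$-tensor $\sigma$. Then
$L\cdot H^{n-1}\ge0$ for every ample $H$.
\end{theorem}

\noindent We use smooth approximations of conic metrics, as in \cite{CGP},
\cite{GP}, but for coefficients $b_j$ slightly smaller than the $c_j$. Thanks to
this margin, all error terms disappear by dominated convergence. The only
second order estimate needed follows from Bochner's formula itself, applied to
vector fields.

\subsection{Bochner's formula}

Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. For a K\"ahler metric
$\omega$, put $\Box=\tr_\omega dd^c$ and $\Ric\omega=-dd^c\log\omega^n$.

Through $\omega$, a real $(1,1)$-form $\eta$ defines a Hermitian endomorphism
of $T_X$, which acts on $\otimes^NT_X\otimes L$ as a derivation. We write
$\eta[\sigma]:=\langle\eta\cdot\sigma,\sigma\rangle$. If $\eta\ge0$, then
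\begin{equation}\label{trace}
0\le\eta[\sigma]\le N(\tr_\omega\eta)\,|\sigma|^2.
\end{equation}
If $\eta=\sqrt{-1}\,u\wedge\bar u$ for a $(1,0)$-form $u$, then $\eta[\sigma]$
is the sum of the squared norms of the $N$ contractions of $\sigma$ with $u$.

Let $\theta$ be the Chern form of a smooth metric on $L$, and let $\Theta$ be
the curvature of $\otimes^NT_X\otimes L$, normalized in the same way. For
holomorphic $\sigma$ and $\lambda\ge0$, the Cauchy--Schwarz inequality gives
$dd^c\log(|\sigma|^2+\lambda)\ge
-\langle\Theta\sigma,\sigma\rangle/(|\sigma|^2+\lambda)$ wherever the
denominator is positive. Since $\omega$ is K\"ahler, the trace of this
inequality reads
\begin{equation}\label{boch}
\Box\log(|\sigma|^2+\lambda)\ge
-\frac{(\Ric\omega)[\sigma]+|\sigma|^2\tr_\omega\theta}{|\sigma|^2+\lambda}.
\end{equation}

\subsection{A family of K\"ahler metrics}

Fix a metric on $H$ with Chern form $\omega_0>0$, and a rational number
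$\ep>0$. The class $K_X+\Delta+\ep H$ is big. Hence we can choose rational
numbers $0<b_j<c_j$, an integer $q>0$, and a section
$$0\ne s_0\in H^0\big(X,q(K_X+\textstyle\sum b_jD_j+\ep H)\big).$$
For $j\ge1$, let $s_j$ be the canonical section of $\cO(D_j)$, and fix a metric
on this bundle, with Chern form $\theta_j$. The bundle of $s_0$ inherits a
metric with Chern form
$\theta_0=q(-\Ric\omega_0+\sum b_j\theta_j+\ep\omega_0)$. Unless otherwise
indicated, sums and products run over $j\ge1$.

For $0<\delta<1$ and $j\ge0$, put
$$\rho_j:=|s_j|^2+\delta,\qquad
\gamma_j:=\tfrac{\sqrt{-1}}{2\pi}\langle D's_j,D's_j\rangle\ge0,\qquad
\eta_j:=\delta\rho_j^{-2}\gamma_j,$$
where $D'$ is the $(1,0)$-part of the Chern connection. From now on, $C$ denotes
positive constants independent of $\delta$ and $\lambda$, and $\asymp$ means
equality up to such factors. Direct differentiation gives
\begin{align}
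dd^c\log\rho_j&=\eta_j-\theta_j+(\delta/\rho_j)\theta_j,\label{log}\\
dd^c\rho_j^{1-b_j}&=(1-b_j)\rho_j^{-b_j}
\big((1-b_j|s_j|^2/\rho_j)\gamma_j-|s_j|^2\theta_j\big).\label{pow}
\end{align}
Let $\psi:=\kappa\sum\rho_j^{1-b_j}$, with $\kappa>0$ small and independent of
$\delta$. Then $|\psi|\le C$. By \eqref{pow}, the form
$\wh\omega:=\omega_0+dd^c\psi$ satisfies
\begin{equation}\label{model}
\wh\omega\asymp\omega_0+\sum\rho_j^{-b_j}\gamma_j
\asymp\sum_i(|z_i|^2+\delta)^{-b_i}\sqrt{-1}\,dz_i\wedge d\bar z_i
\end{equation}
in adapted coordinates, where $b_i=0$ if $c_i=0$. In particular
$C^{-1}\omega_0\le\wh\omega\le C\omega_\Delta$.

The Aubin--Yau theorem \cite{Au}, \cite{Yau} states that for every smooth
positive volume form $dV$ there is a smooth function $\varphi$ such that
$\omega:=\omega_0+dd^c\varphi$ is K\"ahler and $\omega^n=e^{\ep\varphi}dV$. We
use it to solve
\begin{equation}\label{MA}
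\omega^n=e^{\ep\varphi}\rho_0^{1/q}\prod\rho_j^{-b_j}\,\omega_0^n
\ \asymp\ e^{\ep\varphi}\rho_0^{1/q}\,\wh\omega^n.
\end{equation}
We compute the Ricci form from \eqref{log}, and drop the negative terms
$-\ep\omega$ and $-\eta_0/q$. This gives
\begin{equation}\label{ric}
\Ric\omega\le(2\ep+C\chi)\,\omega_0+\sum b_j\eta_j,\qquad
\chi:=\sum_{j\ge0}\delta/\rho_j.
\end{equation}
The functions $\chi$ are uniformly bounded, and tend to zero almost everywhere
as $\delta\to0$.

\begin{lemma}\label{est}
We have $C^{-1}|s_0|^{2/q}\,\omega_0\le\omega\le C\wh\omega$.
\end{lemma}

\begin{proof}
We first show that $|\varphi|\le C$. At a minimum point of $\varphi-\psi$ we
have $\omega\ge\wh\omega$, so \eqref{MA} gives $\varphi\ge-C$ there, and hence
everywhere. Since $\int\omega^n=\int\omega_0^n$ and $\log|s_0|^2$ is
integrable, Jensen's inequality applied to \eqref{MA} gives
$\int\varphi\,\omega_0^n\le C$. As $dd^c\varphi\ge-\omega_0$, Green's formula
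then gives $\varphi\le C$. Thus
\begin{equation}\label{det}
\omega^n\asymp\rho_0^{1/q}\,\wh\omega^n\le C\wh\omega^n,
\end{equation}
and the lower bound in the lemma will follow from the upper bound.

Let $D=\sum D_j$. Fix a Hermitian line bundle $A$ such that
$T_X(-\log D)\otimes A$ and all the $T_X(-\log(D-D_j))\otimes A$ are globally
generated. Let $v\neq0$ be a global section of one of these bundles. Put $w:=1$
in the first case, and $w:=\rho_j^{b_j}$ in the second. By \eqref{model} we have
$w|v|^2_{\wh\omega}\le C$. We claim that
\begin{equation}\label{claim}
w|v|^2_\omega\le C.
\end{equation}
Writing $\partial_i$ locally in terms of finitely many such $v$, we deduce from
the claim that $|\partial_i|^2_\omega\le C(|z_i|^2+\delta)^{-b_i}$. By
\eqref{model}, this is the upper bound.

To prove \eqref{claim}, we apply \eqref{boch} to $v$, with $N=1$ and
$\lambda=0$, and examine the terms $b_i\eta_i$ of \eqref{ric}. If $v$ is tangent
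to $D_i$, then $|D's_i(v)|\le C|s_i|$, so that
$\eta_i[v]\le C\delta|s_i|^2\rho_i^{-2}\le C$. This covers every index except
$i=j$ in the second case. For that index, \eqref{trace} and \eqref{log} give
$$b_j\eta_j[v]/|v|_\omega^2\le b_j\tr_\omega\eta_j
\le\Box\log w+C\tr_\omega\omega_0.$$
Hence there is a constant $C_1$, independent of $\delta$, such that
$$\Box\log(w|v|^2_\omega)\ge-C_1\tr_\omega\wh\omega-C_1
\qquad\text{wherever }|v|_\omega\ge1.$$

Let $x$ be a maximum point of
$\log(w|v|^2_\omega)-(C_1+1)(\varphi-\psi)$. Since $|\varphi-\psi|\le C$, it
suffices to prove \eqref{claim} at $x$, and we may assume that
$|v(x)|_\omega\ge1$. Since $\Box(\varphi-\psi)=n-\tr_\omega\wh\omega$, the
maximum principle yields $\tr_\omega\wh\omega\le C$ at $x$. So the eigenvalues
of $\omega$ with respect to $\wh\omega$ at $x$ are bounded from below. Their
product is bounded from above by \eqref{det}. Thus $\omega\le C\wh\omega$ at
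$x$, and \eqref{claim} follows.
\end{proof}

\subsection{Proof of Theorem \ref{pol}}

By Lemma \ref{est} and \eqref{model}, both $\omega^n$ and
$\omega_0\wedge\omega^{n-1}$ are at most $C\,d\mu$, where
$$d\mu:=\prod|s_j|^{-2b_j}\,\omega_0^n$$
is a finite measure. The tensor $\sigma$ is bounded for $\omega_\Delta$, and
$|D's_j|_{\omega_\Delta}\le C|s_j|^{c_j}$. Since $\omega\le C\omega_\Delta$,
the contractions of $\sigma$ with $D's_j$ have $\omega$-norm at most
$C|s_j|^{c_j}$. Hence
$$\eta_j[\sigma]\le C\delta\rho_j^{-2}|s_j|^{2c_j}\le C\chi\,|s_j|^{2c_j-2}.$$
The function $|s_j|^{2c_j-2}$ is $\mu$-integrable, because $c_j>b_j$. Lemma
\ref{est} also gives
$$|\sigma|^2_\omega\ge\phi:=C^{-1}|s_0|^{2N/q}|\sigma|^2_{\omega_0},$$
where $\phi$ is independent of $\delta$ and positive almost everywhere.

Now take $\lambda>0$ and integrate \eqref{boch} against $\omega^n$. The left
side has integral zero. We have
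$\int(\tr_\omega\theta)\,\omega^n=nL\cdot H^{n-1}$ and
$\int(\tr_\omega\omega_0)\,\omega^n=nH^n$. Using \eqref{trace}, \eqref{ric} and
the bounds just obtained, we find
$$L\cdot H^{n-1}+2N\ep H^n\ge-C\int_X\Big(\frac\lambda{\phi+\lambda}+\chi
+\frac\chi\lambda\sum|s_j|^{2c_j-2}\Big)d\mu.$$
Let $\delta\to0$, and then $\lambda\to0$. By dominated convergence the right
side tends to zero. So $L\cdot H^{n-1}\ge-2N\ep H^n$ for every rational
$\ep>0$, and the theorem follows.\qed

\section{Proof of Theorem \ref{main}}

\subsection{Lifting tensors to modifications}

\begin{proposition}\label{psef}
Under the assumptions of Theorem \ref{pol}, the bundle $L$ is
pseudo-effective.
\end{proposition}

\begin{proof}
Let $\pi:Y\to X$ be a log resolution of $(X,\Delta)$. Let $\Delta_Y$ be the sum
of the strict transform of $\Delta$ and the reduced exceptional divisor. Since
$(X,\Delta)$ is log-canonical, $K_Y+\Delta_Y-\pi^\star(K_X+\Delta)$ is
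effective. So $K_Y+\Delta_Y$ is pseudo-effective.

By \eqref{cramer},
$$\sigma_Y:=J^{2N}\big((d\pi)^{-1}\big)^{\otimes N}\pi^\star\sigma$$
is a non-zero holomorphic section of
$\otimes^NT_Y\otimes(\pi^\star L+2NK_{Y/X})$, and it is divisible by $J^N$. It
satisfies \eqref{orb} along each exceptional divisor, since it vanishes there to
order at least $N$. It also does so along the other components of $\Delta_Y$,
since $\pi$ is an isomorphism at their general points. Thus $\sigma_Y$ is a
$\Delta_Y$-tensor.

Theorem \ref{pol}, applied to $(Y,\Delta_Y)$, now gives \eqref{hyp} with
$c=2N$. Every modification of $X$ is dominated by a log resolution, so
\eqref{hyp} holds on all of them. We conclude by Theorem \ref{crit}.
\end{proof}

\subsection{From quotients to tensors}

The first Chern class of a torsion sheaf is effective, and so is its direct
image on $X$. We may therefore assume that $\cQ$ is torsion-free of rank $r>0$.
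Write $\det\cQ=\cO(B)$ for a divisor $B$ on $X_\Delta$. The non-zero map
$$\Lambda^r\big(\otimes^mp^\star\Omega^1(X,\Delta)\big)\to\cO(B)$$
defines a rational section $t\ne0$ of $W:=\otimes^{mr}p^\star T(X,\Delta)$, with
poles bounded by $B$.

Let $\Gamma$ be the Galois group of $p$, let $e$ be its order, and put $N=mre$.
The product $\prod_{g\in\Gamma}g^\star t$ is a non-zero $\Gamma$-invariant
rational section of
$$\Sym^eW\subset\otimes^Np^\star T(X,\Delta)\subset p^\star(\otimes^NT_X).$$
It is therefore the inverse image of a rational tensor $\sigma$ on $X$. As a
section of $\otimes^Np^\star T(X,\Delta)$, it has poles bounded by
$\sum g^\star B=p^\star p_\star B$.

Put $L:=\cO(p_\star B)$. In view of the local frame of $p^\star T(X,\Delta)$,
the coefficients of $\sigma$ in a local frame of $L$ satisfy \eqref{orb}. In
particular they are holomorphic, and $\sigma$ is a non-zero $\Delta$-tensor with
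values in $L$. By Proposition \ref{psef}, the divisor $p_\star B$ is
pseudo-effective. Hence
$$c_1(\cQ)\cdot p^\star\alpha=p_\star B\cdot\alpha\ge0$$
for every movable class $\alpha$. Theorem \ref{main} is proved.\qed

\section{Foliations with positive slopes}

A foliation is a saturated subsheaf $\cF\subset T_X$ closed under the Lie
bracket, and $K_\cF:=\det\cF^\star$. By an \emph{RC fibration} we mean a
dominant rational map of manifolds whose general fibres have irreducible and
rationally connected closures. Theorem \ref{fol} asserts that $\cF=\Ker(df)$
generically, for some RC fibration $f$. We quote two results.

\begin{enumerate}
\item[(a)] A foliation which is semistable and of positive slope with respect
to an ample line bundle is defined by an RC fibration. This is the theorem of
Bogomolov--McQuillan \cite{BM}, see also \cite{KST}, combined with the
Mehta--Ramanathan restriction theorem.
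\item[(b)] A composition of RC fibrations is an RC fibration \cite{GHS}.
\end{enumerate}

\begin{lemma}\label{sub}
Let $\cH$ be a foliation on a manifold $Z$, with $K_\cH$ not pseudo-effective.
Then there is an RC fibration $g:Z\dashrightarrow Z_1$ with
$\dim Z_1<\dim Z$, whose general fibres are tangent to $\cH$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $\cH$, and let $\cH_Y$ be the foliation induced on a
modification $\pi:Y\to Z$. By \eqref{cramer}, the class
$\pi^\star K_\cH+rK_{Y/Z}-K_{\cH_Y}$ is effective. Theorem \ref{crit} thus
provides $Y$ and an ample $H$ on $Y$ for which $\cH_Y$ has positive slope.

We conclude by Miyaoka's argument \cite{Mi}. The maximal destabilizing subsheaf
$\cG\subset\cH_Y$ with respect to $H$ is saturated and semistable, of slope
$\mu>0$. The map $\Lambda^2\cG\to\cH_Y/\cG$ induced by the bracket vanishes.
Indeed, its source is, modulo torsion, zero or semistable of slope $2\mu$, while
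all subsheaves of its target have slope less than $\mu$. So $\cG$ is a
foliation, and (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fol}]
Among the RC fibrations $f:X\dashrightarrow Z$ with general fibres tangent to
$\cF$ (the identity is one), choose one with $\dim Z$ minimal.

On a dense open set, $\cF/\Ker(df)\subset f^\star T_Z$ is preserved by brackets
with vertical vector fields. It is therefore constant along the fibres, and so
it is the inverse image of a foliation $\cH$ on $Z$. We have to show that
$\cH=0$. Suppose that this is not the case.

By flattening, we may modify $Z$ so that no prime divisor of $X$ is mapped into
a subset of codimension two or more. Then, outside a subset of codimension at
least two in $X$, the map $f$ is defined and takes values in the locus where
$\cH$ is a subbundle. There $df$ embeds the torsion-free quotient
$\cQ:=\cF/\Ker(df)$ in $f^\star\cH$, which has the same rank. Hence
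$-c_1(\cQ)-f^\star K_\cH$ is effective. Here $f^\star$ denotes pull-back to a
resolution of $f$ followed by push-forward to $X$, an operation which preserves
pseudo-effectivity.

Since $c_1(\cQ)\cdot\alpha>0$, it follows that $K_\cH$ is not pseudo-effective.
Let $g$ be given by Lemma \ref{sub}. By (b), the map $g\circ f$ is an RC
fibration, and its general fibres are tangent to $\cF$. This contradicts the
minimality of $\dim Z$.
\end{proof}

\begin{thebibliography}{BDPP}

\bibitem[Au]{Au} T.~Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les
vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. \textbf{102} (1978),
63--95.

\bibitem[BM]{BM} F.~Bogomolov, M.~McQuillan, \emph{Rational curves on foliated
varieties}, in: Foliation theory in algebraic geometry, Springer, 2016, 21--51.

\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, T.~Peternell,
\emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of
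negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[CGP]{CGP} F.~Campana, H.~Guenancia, M.~P\u aun, \emph{Metrics with cone
singularities along normal crossing divisors and holomorphic tensor fields},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 879--916.

\bibitem[CP15]{CP15} F.~Campana, M.~P\u aun, \emph{Orbifold generic
semi-positivity: an application to families of canonically polarized manifolds},
Ann. Inst. Fourier \textbf{65} (2015), 835--861; arXiv:1303.3169.

\bibitem[CP16]{CP16} F.~Campana, M.~P\u aun, \emph{Positivity properties of the
bundle of logarithmic tensors on compact K\"ahler manifolds}, Compos. Math.
\textbf{152} (2016), 2350--2370.

\bibitem[CP19]{CP19} F.~Campana, M.~P\u aun, \emph{Foliations with positive
slopes and birational stability of orbifold cotangent bundles}, Publ. Math.
IH\'ES \textbf{129} (2019), 1--49; arXiv:1508.02456.

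\bibitem[CaP]{CaP} J.~Cao, M.~P\u aun, \emph{Remarks on relative canonical
bundles and algebraicity criteria for foliations in K\"ahler context},
arXiv:2502.02183.

\bibitem[En]{En} I.~Enoki, \emph{Stability and negativity for tangent sheaves of
minimal K\"ahler spaces}, Lecture Notes in Math. \textbf{1339}, Springer, 1988,
118--126.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris, J.~Starr, \emph{Families of rationally
connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[GP]{GP} H.~Guenancia, M.~P\u aun, \emph{Conic singularities metrics
with prescribed Ricci curvature: general cone angles along normal crossing
divisors}, J. Differential Geom. \textbf{103} (2016), 15--57.

\bibitem[KST]{KST} S.~Kebekus, L.~Sol\'a Conde, M.~Toma, \emph{Rationally
connected foliations after Bogomolov and McQuillan}, J. Algebraic Geom.
\textbf{16} (2007), 65--81.

\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I},
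Springer, 2004.

\bibitem[LM]{LM} R.~Lazarsfeld, M.~Musta\c t\u a, \emph{Convex bodies associated
to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

\bibitem[Li]{Li} C.~Li, \emph{K-stability and Fujita approximation},
arXiv:2102.09457.

\bibitem[Mi]{Mi} Y.~Miyaoka, \emph{Deformations of a morphism along a foliation
and applications}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987),
245--268.

\bibitem[Ou]{Ou} W.~Ou, \emph{A characterization of uniruled compact K\"ahler
manifolds}, arXiv:2501.18088.

\bibitem[Sch]{Sch} C.~Schnell, \emph{On a theorem of Campana and P\u aun},
arXiv:1704.03034.

\bibitem[Tr]{Tr} A.~Trusiani, \emph{A solution to the Yau--Tian--Donaldson
conjecture through special Fujita approximations}, with an appendix by
S.~Boucksom, arXiv:2605.30063.

\bibitem[Yau]{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math.
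\textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
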